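# The virtual slice genus of a classical knot can be smaller than its slice genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct classical knots whose smooth virtual slice genus is smaller than their topological slice genus, by an amount that grows linearly with the genus. This answers a question of Dye, Kaestner and Kauffman, and disproves a conjecture of Boden, Chrisman and Gaudreau in both the smooth and the topological category. It also shows that a local knot in a 3-manifold $Y$ can bound a surface of smaller genus in $Y\times[0,1]$ than in the 4-ball.

## 1. Introduction

Let $K\subset S^2\times[0,1]\subset S^3$ be a classical knot, with smooth and topological slice genera $g_4(K)$ and $g_4^{\rm top}(K)$. Its *virtual slice genus* $g_v(K)$ is the least genus of a smooth compact connected oriented surface in $W\times[0,1]$ with boundary $K$. Here $W$ ranges over compact oriented 3-manifolds with $\partial W=S^2$ [Tu]. This agrees with the definition by births, deaths and saddles of virtual diagrams [CKS]. Locally flat surfaces give $g_v^{\rm top}(K)\le g_v(K)$.

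Clearly $g_v\le g_4$. Dye, Kaestner and Kauffman [DKK] asked whether the inequality can be strict. Boden, Chrisman and Gaudreau [BCG] conjectured that $g_v=g_4$ and $g_v^{\rm top}=g_4^{\rm top}$ for all classical knots. The problem also arises outside virtual knot theory: can a *local* knot in a 3-manifold $Y$, meaning one contained in a ball, bound a surface in $Y\times[0,1]$ of genus less than $g_4$? See [KR, §2] and [PWY], where this is stated as open in 2026.

The previous results all establish equality in special cases.

* Equality holds when the Rasmussen bound is sharp [DKK].
* It holds when the slice genus is at most one. This is due to Boden and Nagel [BN]; see also [NOPP].
* It holds when the signature bound is sharp, and for almost all knots with at most 11 crossings [BCG].
* For local knots, it holds if $Y=S^1\times S^2$ [DNPR], and more generally if $Y$ embeds in $S^4$ [KR].
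* Park, Wu and Yang [PWY] proved it for $\nu^+$-sharp local knots in rational homology spheres.

We show that equality fails in general.

**Theorem 1.** *For every integer $d\ge1$ there is a knot $K\subset S^3$ with*
$$g_v(K)\le 39d\qquad\text{and}\qquad g_4^{\rm top}(K)\ge g_v(K)+d-5 .$$

For $d\ge6$ this gives $g_v^{\rm top}(K)\le g_v(K)<g_4^{\rm top}(K)\le g_4(K)$, so both forms of the conjecture are false.

**Corollary 2.** *For every $N$ there are a closed oriented 3-manifold $Y$ and a local knot $K\subset Y\times\{1\}$ that bounds a smooth oriented surface in $Y\times[0,1]$ of genus at most $g_4^{\rm top}(K)-N$.*

*Proof.* Take $d=N+5$ and a surface in $W\times[0,1]$ realising $g_v(K)$. Slide a ball containing $K$ along $\partial(W\times[0,1])$ into $W\times\{1\}$, and put $Y=W\cup B^3$. ∎

### The idea

Our argument bears a resemblance to Rushworth's 2-colour parity [Ru]. A virtual link has no preferred 2-colouring, and "degenerate" circles prevent colourings from existing. Rushworth therefore computes a writhe for *every* colouring. If none of these writhes is zero, the link is not concordant to a classical link.

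We also consider every colouring, here of a virtual cobordism, with six colours in place of two and hermitian forms in place of writhes. Our knot is built from pairs of mirror-image tangles, which cancel in a virtual cobordism (§3). A colouring assigns a sixth root of unity to each pair. We bound the isotropic subspaces of the associated form for every colouring (§4). We then show that any surface in $B^4$ selects one of these colourings, and so has large genus (§§5–7). No result of [Ru] is needed in the proofs.

The last step uses established techniques. Satellite operations were used to obtain genus bounds by Gilmer [Gi]. Choosing companions whose signatures exceed a uniform bound on $\rho$-invariants is an idea of Cochran and Teichner [CT]. Our unitary representations are of the kind studied by Levine, Letsche and Friedl [Lev, Let, Fr].

### Notation and standard tools

Put $\omega=e^{\pi i/3}$, and let $C_6$ be the group of sixth roots of unity. Give $\mathcal K=\mathbb Q(t)$ the involution $t\mapsto t^{-1}$. Put $\Phi=t-1+t^{-1}$, and let $R$ be the localisation of $\mathbb Q[t^{\pm1}]$ at $(\Phi)$. This is a discrete valuation ring with residue field $k=\mathbb Q(\omega)$, where $t\mapsto\omega$. The element $1-t$ is a unit of $R$.

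For a Seifert surface $G$, write $y^\uparrow,y^\downarrow$ for the positive and negative push-offs of a cycle $y$. Put
$$V(x,y)=\operatorname{lk}(x,y^\uparrow),\qquad \beta(x,y)=(1-t)V(x,y)+(1-t^{-1})V(y,x).$$
Extend $\beta$ to a hermitian form on $H_1(G)\otimes\mathcal K$, linear in the first variable. Setting $t=\omega$ gives a hermitian form $\beta_\omega$. A subspace is *isotropic* if the form vanishes identically on it.

We use normal bundles and transversality in topological 4-manifolds [FQ, §§9.3, 9.5]. We also use three facts about the invariant $\rho(Z,\alpha)$ of a closed oriented 3-manifold $Z$ and a unitary representation $\alpha$ of $\pi_1Z$. This invariant is additive under direct sums.

**(R1)** If $E$ is a compact oriented 4-manifold and $\alpha:\pi_1E\to U(q)$, then $\rho(\partial E,\alpha)=\operatorname{sign}_\alpha E-q\operatorname{sign}E$ [APS]. This also holds for topological $E$. Indeed, $E$ becomes smoothable after connected sum with closed simply connected manifolds [FQ, §8.6], which does not change the right side.

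**(R2)** For the zero-surgery $S^3_0(J)$ and the character sending a meridian to $\zeta\in S^1$, the invariant $\rho$ is the Levine–Tristram signature $\sigma_J(\zeta)$ [Lit; Fr, §3].

**(R3)** For fixed $Z$ and $q$, the function $\rho(Z,\cdot)$ is bounded on the compact space $\operatorname{Hom}(\pi_1Z,U(q))$. It suffices to see that it is locally bounded. Under a small change of connection, the $\eta$-invariant changes by a small local term plus an integer bounded in terms of the kernel dimension of the unperturbed operator [APS]; compare [Lev, §II.2].

## 2. The knots

Fix $d\ge1$, and put $h=6d$ and $n=2h$.

### 2.1. The base surface

Let $v_i$, for $i\in\mathbb Z/n$, be the point of longitude $2\pi i/n$ on the equator of $S^2$. Longitude increases eastwards. Choose small disjoint round discs of equal radius: $D_i$ about $v_i$, and $D_N,D_S$ about the poles. Define $h+1$ pairs of balls, with orientation-reversing maps $\tau_j:B_j^+\to B_j^-$ that preserve the height coordinate.

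* For $0\le j<h$, let $B_j^+=D_j\times[0,1]$ and $B_j^-=D_{j+h}\times[0,1]$. The map $\tau_j$ is the reflection of $S^2$ that exchanges $v_j$ and $v_{j+h}$. It fixes the poles.
* Let $B_\infty^+=D_N\times[0,\frac12]$ and $B_\infty^-=D_S\times[0,\frac12]$. The map $\tau_\infty$ is reflection in the equator followed by rotation eastwards through $2\pi/n$.

Start with three discs: the northern hemisphere $\Delta$ at height $\frac23$, and two small congruent discs about the poles at height $\frac13$. For each $i$, run two thin parallel bands from each polar disc towards $v_i$. They lie at height $\frac13$, symmetrically on the two sides of the meridian.

For $0\le j<h$, attach the four bands that enter $B_j^+$ as follows. The two northern bands pass under $\partial\Delta$, make nested U-turns to the east, rise, and attach to $\partial\Delta$ from the south. The two southern bands rise and attach to $\partial\Delta$ further east. No band is twisted, and no two bands overlap in projection. In $B_j^-$ use the image of this configuration under $\tau_j$.

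Call the resulting surface $G_0$. Its projection to $S^2$ is an immersion, and we orient it so that the positive normal points upwards. Each $\tau_j$ maps $G_0\cap B_j^+$ onto $G_0\cap B_j^-$. It preserves the positive normal and reverses the orientation of $\partial G_0$.

Direct every band from its pole to the equator. For a cycle $x$, let $x(b)$ be its flow along the band $b$. If $b$ meets $B_j^+$, let $\tau_jb$ be the corresponding band meeting $B_j^-$.

There are three discs and $8h$ bands, so $b_1(G_0)=8h-2$. Let $m+1$ be the number of components of $\partial G_0$. Then
$$m\le 8h-2. \tag{1}$$

### 2.2. A block

Let $\Lambda=\mathbb Z[T]/((T^2-T+1)^2)\cong\mathbb Z^4$ and $H_Q=\Lambda\oplus\Lambda^*$. Define a bilinear form $V_Q$ that vanishes on each summand and satisfies
$$V_Q(a,\xi)=\xi(a),\qquad V_Q(\xi,a)=\xi(Ta)\qquad(a\in\Lambda,\ \xi\in\Lambda^*).$$
Since $\det(1-T)=1$, its antisymmetrisation is unimodular. Hence $V_Q$ is the Seifert form of a disc with eight bands having connected boundary. Call this surface a *block* $Q$, and write $\beta_Q$ for its hermitian form. Define $\kappa:H_Q\to\mathbb Z$ by
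$$\kappa(a+\xi)=\xi(T^2-T+1),$$
and extend it $\mathcal K$-linearly.

**Lemma 3.** *There is an $R$-lattice $\mathcal M$ with $H_Q\otimes R\subset\mathcal M\subset\Phi^{-1}(H_Q\otimes R)$ such that:*

1. *$\beta_Q$ is $R$-valued and unimodular on $\mathcal M$, and $\kappa(\mathcal M)\subset R$;*
2. *there is $w_0\in\mathcal M$ such that $\kappa(w_0)$ is a unit and $\beta_Q(H_Q\otimes R,w_0)\subset\Phi R$.*

*Proof.* We have $\beta_Q(a,\xi)=(1-t^{-1})\,\xi((T-t)a)$. The cokernel of $T-t$ on $\Lambda\otimes R$ is $R/(\Phi^2)$. By Smith normal form, there are bases $e_1,\dots,e_4$ of $\Lambda\otimes R$ and $e'_1,\dots,e'_4$ of $\Lambda^*\otimes R$ with
$$\big(\beta_Q(e_i,e'_l)\big)=\operatorname{diag}(1,1,1,\Phi^2).$$
The functional obtained by conjugating the coefficients of $e'_4$ induces a surjection, hence an isomorphism, from that cokernel to $R/(\Phi^2)$. In the cokernel, $T^2-T+1$ equals $t\Phi$. So $\kappa(e'_4)$ is $\Phi$ times a unit.

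Let $\mathcal M$ be generated by $H_Q\otimes R$, $\Phi^{-1}e_4$ and $w_0=\Phi^{-1}e'_4$. Both assertions follow. ∎

### 2.3. Blocks, axes and extra bands

**Blocks.** For each $j$ and each band $b$ meeting $B_j^+$, attach a block to $G_0$ by boundary connected sum inside $B_j^+$. Clasp the bands of the block around $b$, inside the ball, so that each $y\in H_Q$ has linking number $x(b)\kappa(y)$ with each $x\in H_1(G_0)$. Attach $m$ further *spare* blocks inside $B_\infty^+$, without clasps. Distinct blocks have zero mutual linking numbers.

Make the $\tau_j$-images of these modifications in the balls $B_j^-$, and call the result $G_1$. Its boundary still has $m+1$ components. Index the mirror pairs of blocks by $\nu=1,\dots,P$, the pair $\nu$ lying in $B^\pm_{j(\nu)}$. Identify the first homology of both members of a pair with $H_Q$, using $\tau_{j(\nu)}$.

**Axes.** Let $U_j=\bigoplus_{j(\nu)=j}H_Q$, and let $N_j$ be its rank. Choose $6N_j$ homomorphisms $\lambda:U_j\to\mathbb Z$ such that any $N_j$ of them are linearly independent. The rows of a Vandermonde matrix will do.

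Realise each $\lambda$ as linking number with a curve $\eta^+\subset \operatorname{int}B_j^+\setminus G_1$, by summing meridians of the bands of the blocks. After crossing changes among these curves, we may assume that they form an unlink. Put $\eta^-=\tau_j(\eta^+)$. Enumerate all these pairs of *axes*, over all $j$, as $\eta_1^\pm,\eta_2^\pm,\dots$.

**Extra bands.** Attach $m$ *extra bands* to $G_1$ so that the boundary becomes connected. Choose them compatible with the orientation, disjoint from the axes, and with their ends outside the balls. This gives a Seifert surface $G$ for a knot $K_0$. We have
$$H:=H_1(G)=\mathcal V\oplus\bigoplus_{\nu=1}^P(H_Q\oplus H_Q),\qquad 2g(G)=8h-2+m+16P, \tag{2}$$
where $\mathcal V$ is the first homology of the union of $G_0$ and the extra bands.

Define functionals $\ell_\nu^\pm$ on $\mathcal V$ as follows.

* If the pair $\nu$ belongs to $(j,b)$, put $\ell_\nu^+(x)=x(b)$ and $\ell_\nu^-(x)=x(\tau_jb)$.
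* For the $i$-th spare pair, let $\ell^+_\nu$ be the flow along the $i$-th extra band, and let $\ell_\nu^-=0$.

Write $y_\nu^\pm$ for the two copies of $y\in H_Q$ in the pair $\nu$. We may arrange that, for all $x\in\mathcal V$ and $y,z\in H_Q$,
$$V(y_\nu^\pm,z_\nu^\pm)=\pm V_Q(y,z),\qquad V(x,y_\nu^\pm)=V(y_\nu^\pm,x)=\pm\,\ell_\nu^\pm(x)\,\kappa(y). \tag{3}$$
Indeed, the first formula holds by construction, and so does the second when $x\in H_1(G_0)$. The minus signs arise because $\tau_j$ reverses the ambient orientation and preserves positive normals. Any remaining discrepancy is a combination of flows along the extra bands. We remove it by clasping those bands around the bands of the blocks.

### 2.4. The satellite operation

For $0\le g\le g(G)$, let $F_g$ be a genus $g$ surface with one boundary component. Form $Z_g$ by gluing $F_g\times S^1$ to the exterior of $K_0$, with $\partial F_g$ a longitude and $S^1$ a meridian. By (R3) there is a constant $C$ such that
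$$|\rho(Z_g,\alpha)|\le C\quad\text{whenever } g\le g(G)\text{ and }\dim\alpha\le6. \tag{4}$$
Choose positive integers $c_i$ successively with
$$c_i>3\big(C+2g(G)\big)+6\sum_{l<i}c_l . \tag{5}$$

Let $J_i$ be the connected sum of $c_i$ right-handed trefoils. Replace a tubular neighbourhood of $\eta_i^+$ by the exterior of $J_i$, exchanging meridians and preferred longitudes. Perform the mirror-image operation along $\eta_i^-$, using the mirror image of $J_i$.

The axes in each ball form an unlink, so each ball is again a ball after this operation. The surface $G$ survives with the same Seifert form. A meridian of each companion has the same linking numbers with $H$ as the corresponding axis had. **Let $K$ be the new boundary of $G$.**

## 3. The upper bound

**Proposition 4.** $g_v(K)\le 15d+m/2$.

*Proof.* Cutting the extra bands gives a cobordism with $m$ saddles from $K$ to a link $L$, the new boundary of $G_1$. Put $T_j=L\cap B_j^+$. Then $L\cap B_j^-$ is $\tau_j(T_j)$ with reversed orientation. Outside the balls, $L$ projects to disjoint embedded arcs in $S^2$.

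Attach one 1-handle to the outer boundary of a collar of $S^2$ for each $j$, identifying its two feet by $\tau_j$. The resulting 3-manifold $W_1$ is oriented. In $W_1\times[0,1]$, take the product cobordism on $L$ over the collar and the product cobordism on $T_j$ over the $j$-th handle. Their union is an oriented surface.

For $j<h$ the tangle $T_j$ has 10 endpoints, hence 5 arcs. The tangle $T_\infty$ has $8h$ endpoints, hence $4h$ arcs. So this surface has Euler characteristic $-9h$.

Its outer boundary projects to disjoint simple closed curves on the outer boundary of $W_1$. To count them, number the four edges of each pair of parallel bands $1,\dots,4$ from west to east. The equatorial identifications reverse this numbering, and the polar one preserves it. The $16h$ band edges therefore close up in cycles of four:
$$(N,i,a),\quad(N,i+h,5-a),\quad(S,i+h+1,5-a),\quad(S,i+1,a). \tag{6}$$
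This gives $4h$ curves. The arcs of the equator give at least one more.

Attach a 2-handle to $W_1$ along each curve, and cap the surface with a disc lying over the core of that handle. Fill all boundary components except the original $S^2$ with handlebodies.

Together with the $m$ saddles, we obtain a smooth oriented surface in some $W\times[0,1]$ with boundary $K$. It has no closed components, so it is connected. Its Euler characteristic is at least $1-5h-m$, so its genus is at most $(5h+m)/2=15d+m/2$. ∎

In terms of virtual diagrams, one saddle at each endpoint of $T_j$ splits off the double of $T_j$, which bounds $T_j\times[0,1]$ in a 4-ball. The diagram that remains has no classical crossings.

## 4. Colourings and their forms

A *colouring* is a tuple $\varepsilon=(\varepsilon_0,\dots,\varepsilon_{h-1},\varepsilon_\infty)\in C_6^{h+1}$. Define
$$X_\varepsilon=\{x\in H_1(G_0;\mathbb C): x(\tau_jb)=\varepsilon_j\,x(b)\text{ for all } j \text{ and all bands } b \text{ meeting } B_j^+\}.$$

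**Proposition 5.** *For every colouring $\varepsilon$, every $\beta_\omega$-isotropic subspace of $X_\varepsilon$ has dimension at most $8d+4$.*

*Proof.* Write $s=\varepsilon_\infty$, and define $\varepsilon_i$ for all $i\in\mathbb Z/n$ by $\varepsilon_{i+h}=\varepsilon_i^{-1}$. For a cycle $x$, let $p_i$ and $q_i$ be the total flows along the northern and southern pairs of bands towards $v_i$. Put $r_i=p_i+q_i$. Then $\sum p_i=\sum q_i=0$. On $X_\varepsilon$ we have
$$p_{i+h}=\varepsilon_ip_i,\qquad q_{i+h}=\varepsilon_iq_i,\qquad q_{i+1}=sp_i. \tag{7}$$

**Step 1: the Seifert form.** Extend $V$ sesquilinearly to complex coefficients. We compute $V(x,x')$ by counting the crossings where $x$ passes over $x'^\uparrow$. The push-off is upwards, so two curves on the same sheet contribute nothing. Only crossings between $\Delta$ and the part of $G_0$ beneath it remain.

Route the part of $x$ in $\Delta$ along a circle of latitude close to the equator. We may take its eastward flow to be $\sum_{0\le l<i}r_l$ just west of the attaching arcs near $v_i$, and $\sum_{0\le l\le i}r_l$ just east of them. The northern bands pass under this circle west of the attaching arcs if $0\le i<h$, and east of them if $h\le i<n$. Hence, up to one overall sign,
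$$V(x,x')=\sum_{i=0}^{n-1}u_i\overline{p'_i}-\frac12\sum_{i<h}r_i\overline{p'_i}+\frac12\sum_{i\ge h}r_i\overline{p'_i},\qquad u_i=\sum_{0\le l<i}r_l+\frac{r_i}2 .$$
On $X_\varepsilon$ the last two sums cancel, by (7).

Let $\Pi=\{p\in\mathbb C^{\mathbb Z/n}:\sum p_i=0\}$. For $p\in\Pi$, put $r_i=p_i+sp_{i-1}$. Define $u$, up to an additive constant, by
$$u_{i+1}-u_i=\tfrac12(r_i+r_{i+1})\qquad(i\in\mathbb Z/n).$$
Since $1-\omega=\bar\omega$, the form $\beta_\omega$ on $X_\varepsilon$ is, up to sign, the pull-back under $x\mapsto p$ of the hermitian form
$$\langle p,p'\rangle=\bar\omega\sum_iu_i\overline{p'_i}+\omega\sum_ip_i\overline{u'_i}$$
on $\Pi$. This form is invariant under cyclic shifts.

**Step 2: diagonalisation.** By shift invariance, the vectors $p^z=(z^i)_i$ with $z^n=1$ and $z\neq1$ form an orthogonal basis of $\Pi$. For $p^z$ we may take
$$u_i=(1+s\bar z)\,\frac{z+1}{2(z-1)}\,z^i .$$
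If $z$ has argument $\vartheta\in(0,2\pi)$, this gives
$$\langle p^z,p^z\rangle=n\cot(\vartheta/2)\Big(\operatorname{Im}(\bar\omega s\bar z)-\tfrac{\sqrt3}{2}\Big).$$

Consider the six open arcs of $S^1\setminus C_6$. The cotangent is positive on three of them and negative on three. Since $s\in C_6$, the last factor is positive on one arc and negative on the other five. So the product has the same sign on four of the six arcs.

For $e=\pm1$, each arc contains at least $d-1$ solutions of $z^h=e$. Therefore
$$\Pi_e=\{p\in\Pi:p_{i+h}=ep_i\}\ \text{ contains a definite subspace of dimension }4d-4. \tag{8}$$

**Step 3: degenerate indices.** Call $i$ *degenerate* if $\varepsilon_{i+1}\ne\varepsilon_i$. These are the indices for which the colouring fails to close up around the curves (6). The set of degenerate indices is invariant under $i\mapsto i+h$. Let it have $2\delta$ elements.

An element of $X_\varepsilon$ is determined by its flows along the northern bands with $0\le i<h$. Following the defining relations around (6) shows that both flows vanish when $i$ is degenerate. Thus
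$$\dim X_\varepsilon\le2h-2\delta. \tag{9}$$
Conversely, suppose that $p\in\Pi$ vanishes at degenerate indices and satisfies $p_{i+h}=\varepsilon_ip_i$. Then $p$ comes from an element of $X_\varepsilon$: put $q_{i+1}=sp_i$, and divide each total equally between its two bands.

We claim that $X_\varepsilon$ contains a definite subspace of dimension at least $4d-4-2\delta$. If $\delta=0$, all $\varepsilon_i$ equal one number $e=e^{-1}$, and the claim follows from (8).

Suppose $\delta\ge1$. The nondegenerate indices form at most $2\delta$ maximal cyclic intervals. These are exchanged in pairs by $i\mapsto i+h$, and $\varepsilon_i$ is constant on each. For such an interval $J=[a,b]$, let $\Pi(J)$ consist of the elements of $\Pi$ supported in $J$.

If $p\in\Pi(J)$, then $r$ is supported in $[a,b+1]$, so $u$ is constant outside $[a,b+1]$. Since $b+1$ is degenerate, $u$ is constant on every other interval. Hence the spaces $\Pi(J)$ are mutually orthogonal. By orthogonality and shift invariance, the two spaces
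$$\Big\{p\in\bigoplus_J\Pi(J):p_{i+h}=\varepsilon_ip_i\Big\}\quad\text{and}\quad\Big\{p\in\bigoplus_J\Pi(J):p_{i+h}=p_i\Big\}$$
are isometric. The first comes from $X_\varepsilon$. The second is cut out of $\Pi_1$ by $\delta$ vanishing conditions and at most $\delta$ conditions on sums. The claim now follows from (8).

An isotropic subspace meets a definite subspace trivially. By (9), its dimension is at most
$$(2h-2\delta)-(4d-4-2\delta)=8d+4.\qquad∎$$

## 5. Homomorphisms from a surface in the 4-ball

Let $F\subset B^4$ be a connected oriented locally flat surface with boundary $K$ and genus $g=g_4^{\rm top}(K)\le g(G)$. Let $E$ be its exterior, $X$ the exterior of $K$, and $\mu$ a meridian. Trivialise the normal bundle so that
$$\partial E=X\cup(F\times S^1)$$
and $H_1(F\times\{1\})\to H_1(E)$ is zero. Let $\Gamma=(\mathcal K/R)\rtimes\mathbb Z$, where $1\in\mathbb Z$ acts by $t$.

**Lemma 6.** *There is a $\beta$-isotropic subspace $\mathcal I\subset H\otimes\mathcal K$ with $\dim\mathcal I\ge g(G)-g$ and the following property. For each $v\in\mathcal I$ with $\beta(v,H)\subset R$, there is a homomorphism $\varphi:\pi_1E\to\Gamma$ such that:*

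* *$\varphi(\mu)=(0,1)$, for a suitable orientation of $\mu$;*
* *$\varphi(\gamma)=(\operatorname{lk}(v,\gamma),0)$ for loops $\gamma$ in $X\setminus G$;*
* *$\varphi$ is trivial on $\pi_1(F\times\{1\})$.*

*Proof.* By transversality, $G\cup(F\times\{1\})$ bounds a compact connected oriented bicollared 3-manifold $M\subset E$.

A class $c\in H_2(M,G;\mathbb Q)$ has a linking number $\operatorname{lk}(c,\gamma)$ with each 1-cycle $\gamma$ in $E\setminus M$. It is defined by intersecting $c$ with a 2-chain in $B^4$ bounded by $\gamma$. We choose the sign so that it equals $\operatorname{lk}(\partial c,\gamma)$ for $\gamma\subset X\setminus G$. Extend it $\mathcal K$-linearly in $c$, and put
$$\Theta(c,\gamma)=\operatorname{lk}(c,\gamma^\downarrow)-t\operatorname{lk}(c,\gamma^\uparrow)\qquad(\gamma\in H_1(M;\mathbb Q)).$$
For $\gamma\in H_1(G)$ we have
$$\beta(\partial c,\gamma)=(1-t^{-1})\,\Theta(c,\gamma). \tag{10}$$

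Choose a complement $U$ to the image of $H_1(G;\mathbb Q)$ in $H_1(M;\mathbb Q)$. Then $\dim U=b_1(M,G)$. Define
$$\mathcal C=\{c\in H_2(M,G)\otimes\mathcal K:\Theta(c,U)=0\},\qquad\mathcal I=\partial\,\mathcal C.$$
Since $b_0(M,G)=b_3(M,G)=0$ and $\chi(M)=\frac12\chi(\partial M)$,
$$\dim\mathcal C\ge\chi(M,G)=(1-g(G)-g)-(1-2g(G))=g(G)-g .$$

Next we show that $\partial$ is injective on $\mathcal C$. If $c\in\mathcal C$ and $\partial c=0$, then $c\in H_2(M)\otimes\mathcal K$, and $\Theta(c,\cdot)=0$ by (10). At $t=1$, the pairing $\Theta$ on $H_2(M;\mathbb Q)\times H_1(M;\mathbb Q)$ is the intersection pairing, up to sign. This has zero left kernel, because $\partial M$ is connected. So $\Theta$ also has zero left kernel over $\mathcal K$, and $c=0$.

The Seifert form vanishes on $\partial H_2(M,G;\mathbb Q)$, since chains in $M$ are disjoint from push-offs of chains in $M$. Hence $\mathcal I$ is isotropic.

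Finally, let $v=\partial c$ with $c\in\mathcal C$ and $\beta(v,H)\subset R$. By (10) and the definition of $\mathcal C$, all values of $\Theta(c,\cdot)$ lie in $R$. By van Kampen's theorem, $\pi_1E$ is generated by $\pi_1(E\setminus M)$ and $\mu$, subject to $\mu\gamma^\uparrow\mu^{-1}=\gamma^\downarrow$ for $\gamma\in\pi_1M$. The assignments $\gamma\mapsto(\operatorname{lk}(c,\gamma),0)$ and $\mu\mapsto(0,1)$ respect these relations, so they define $\varphi$.

Loops in $F\times\{1\}$ commute with $\mu$. Their images lie in $\mathcal K/R$ and are killed by the unit $1-t$, so they vanish. ∎

## 6. The companions force a symmetry

The group $\Phi^{-1}R/R$ is a one-dimensional $k$-vector space on which $t$ acts as $\omega$.

**Proposition 7.** *Let $v\in\mathcal I\cap\Phi^{-1}(H\otimes R)$ satisfy $\beta(v,H)\subset R$. Put $a_i^\pm=\operatorname{lk}(v,\eta_i^\pm)\in\Phi^{-1}R/R$. Then $a_i^-\in C_6\,a_i^+$ for every $i$.*

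*Proof.* Take $\varphi$ from Lemma 6. Its image is $A\rtimes\mathbb Z$ for a finitely generated $\mathbb Z[t^{\pm1}]$-submodule $A\subset\mathcal K/R$ containing all $a_i^\pm$. A power of $t^2-t+1$ kills $A$, and $A$ lies in a rational vector space. So $A$ is a free abelian group of finite rank. By Lemma 6,
$$\varphi(\pi_1\partial E)\subset A_0\rtimes\mathbb Z,\qquad A_0=A\cap(\Phi^{-1}R/R). \tag{11}$$

Let $\theta:A\to S^1$ be a character of prime order $p$. Choose a positive multiple $q$ of 6 such that $t^q$ acts trivially on $A/pA$, and choose a transcendental $z\in S^1$. Define a unitary representation $\alpha$ of $A\rtimes\mathbb Z$, on a basis $(f_l)_{l\in\mathbb Z/q}$, by
$$\alpha(a,0)f_l=\theta(t^{-l}a)f_l,\qquad\alpha(0,1)f_l=zf_{l+1}.$$
We also write $\alpha$ for its composite with $\varphi$.

**Step 1: $|\rho(\partial E,\alpha)|\le2gq$.** By Alexander duality, $H_*(E,\mu;\mathbb F_p)$ has total dimension $2g$. Choose a finite free $\mathbb Z[\pi_1E]$-chain complex for the pair $(E,\mu)$.

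Consider an $r\times r$ submatrix of a differential whose augmentation is invertible modulo $p$. Its image over $\mathbb F_p[t^{\pm1}]$ has a nonzero determinant $D(t)$. Apply $\alpha$ to this submatrix, treating $z$ as a variable, and reduce the entries by the ring map
$$\mathbb Z[e^{2\pi i/p}][z^{\pm1}]\to\mathbb F_p[z^{\pm1}],\qquad e^{2\pi i/p}\mapsto1 .$$
The determinant becomes $\det D(zS)$, where $S$ is the cyclic permutation matrix. This is the product of $D(z\xi)$ over the eigenvalues $\xi$ of $S$ in $\overline{\mathbb F}_p$, so it is nonzero. Therefore the original determinant is nonzero at our transcendental $z$.

Thus each differential has $\alpha$-twisted rank at least $q$ times its rank over $\mathbb F_p$. It follows that
$$\dim H_2(E;\alpha)\le\dim H_2(E,\mu;\alpha)\le2gq .$$
Also $\operatorname{sign}E=0$, since $E\subset B^4$. Now apply (R1).

**Step 2: removing the companions.** Each companion exterior lies in $X\setminus G$, so $\varphi$ is abelian on it. Hence $\varphi|_{\pi_1\partial E}$ descends to a homomorphism $\pi_1Z_g\to A_0\rtimes\mathbb Z$. Let $\alpha_0$ be its composite with $\alpha$. The satellite formula (compare [Lit]) gives
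$$\rho(\partial E,\alpha)=\rho(Z_g,\alpha_0)+\sum_i\sum_{l\in\mathbb Z/q}\Big(\sigma_{J_i}(\theta(t^la_i^+))-\sigma_{J_i}(\theta(t^la_i^-))\Big). \tag{12}$$

To see this, glue $S^3_0(J)\times[0,1]$ to $Z_g\times[0,1]$ for each companion $J$, identifying the surgery solid torus with a neighbourhood of the axis. This is a cobordism from $Z_g\sqcup\bigsqcup S^3_0(J)$ to $\partial E$. The first homology of each solid torus injects into that of $S^3_0(J)$, with ordinary or twisted coefficients. By Mayer–Vietoris, all second homology comes from the boundary, so both signatures vanish. Then (R1) and (R2) give (12).

The group $A_0\rtimes\mathbb Z$ has the abelian normal subgroup $A_0\times6\mathbb Z$ of index 6. So $\alpha_0$ is a sum of representations of dimension at most 6, and (4) gives $|\rho(Z_g,\alpha_0)|\le Cq$.

The signature $\sigma_{J_i}(\zeta)$ is $-2c_i$ if $\operatorname{Re}\zeta<\frac12$, and is $0$ if $\operatorname{Re}\zeta>\frac12$. A $p$-th root of unity never has real part $\frac12$. For $a\in A_0$, define a function on the torus $\widehat A=\operatorname{Hom}(A,S^1)$ by
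$$\Psi_a(\theta)=\#\{l\in\mathbb Z/6:\operatorname{Re}\theta(t^la)<\tfrac12\}.$$
Combining Step 1 with (12), we obtain, for every $\theta$ of prime order,
$$\Big|\sum_ic_i\big(\Psi_{a_i^+}(\theta)-\Psi_{a_i^-}(\theta)\big)\Big|\le3\big(C+2g(G)\big). \tag{13}$$

**Step 3: $\Psi_a$ determines the orbit $C_6a$.** Clearly $\Psi_a$ depends only on this orbit. Conversely, suppose that $\Psi_a$ and $\Psi_b$ agree on all characters of prime order. These characters are dense in $\widehat A$, and both functions are locally constant on an open set of full measure. So the functions agree almost everywhere.

Let $\sum_r\chi_r\zeta^r$ be the Fourier series of the indicator function of $\{\operatorname{Re}\zeta<\frac12\}$. Then $\chi_1=\chi_{-1}=-\sqrt3/(2\pi)$, and
$$\Psi_a(\theta)=\sum_{l\in\mathbb Z/6}\ \sum_{r\in\mathbb Z}\chi_r\,\theta(r\omega^la)\quad\text{in }L^2(\widehat A)$$
when $a\ne0$. In that case the Fourier coefficient of $\Psi_a$ at $a$ is $2\chi_1\neq0$. Hence $b\ne0$ and $a=r\omega^lb$ for some integers $r,l$. By symmetry $b=r'\omega^{l'}a$, so $|rr'|=1$ and $b\in C_6a$. The same conclusion is trivial if $a=b=0$.

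**Step 4.** Suppose the proposition fails, and let $i$ be the largest index for which it fails. By Step 3, there is $\theta$ of prime order at which the integers $\Psi_{a_i^+}(\theta)$ and $\Psi_{a_i^-}(\theta)$ differ. The terms of (13) with larger index vanish. So its left side is at least $c_i-6\sum_{l<i}c_l$, contradicting (5). ∎

## 7. The lower bound

**Proposition 8.** $g_4^{\rm top}(K)\ge16d-5+m/2$.

*Proof.* Using Lemma 3 and the decomposition (2), define the lattice
$$\mathcal L=(\mathcal V\otimes R)\oplus\bigoplus_{\nu=1}^P(\mathcal M\oplus\mathcal M),\qquad H\otimes R\subset\mathcal L\subset\Phi^{-1}(H\otimes R).$$
Write its elements as $v=(x,(w_\nu^+,w_\nu^-)_\nu)$. By (3) and Lemma 3, $\beta$ is $R$-valued on $\mathcal L$. In particular, Proposition 7 applies to every $v\in\mathcal I\cap\mathcal L$.

Since $2-t-t^{-1}\equiv1\pmod\Phi$, the induced hermitian form on $\mathcal L/\Phi\mathcal L$ is
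$$\beta_\omega(x,x')+\sum_\nu\sum_\pm\pm\Big(\beta_Q(w_\nu^\pm,w_\nu'^\pm)+\ell_\nu^\pm(x)\overline{\kappa(w_\nu'^\pm)}+\kappa(w_\nu^\pm)\overline{\ell_\nu^\pm(x')}\Big), \tag{14}$$
with all terms reduced modulo $\Phi$. Let $\mathcal I_0$ be the image of $\mathcal I\cap\mathcal L$ in $\mathcal L/\Phi\mathcal L$. It is isotropic. Since $\mathcal I\cap\mathcal L$ is a direct summand of $\mathcal L$,
$$\dim_k\mathcal I_0=\dim_{\mathcal K}\mathcal I\ge g(G)-g. \tag{15}$$

**Step 1: $\mathcal I_0$ selects a colouring.** Reduction modulo $H_Q\otimes R$ defines a $k$-linear map
$$\pi:\mathcal M/\Phi\mathcal M\to H_Q\otimes(\Phi^{-1}R/R).$$
Its kernel is the image of $H_Q\otimes R$. For $v\in\mathcal I\cap\mathcal L$, put
$$y_j^\pm=(\pi w_\nu^\pm)_{j(\nu)=j}\in U_j\otimes(\Phi^{-1}R/R).$$
If the axes $\eta^\pm\subset B_j^\pm$ correspond to the functional $\lambda$, then $\operatorname{lk}(v,\eta^\pm)=\pm\lambda(y_j^\pm)$ modulo $R$. This is because $x$ is integral and blocks in other balls do not link these axes.

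By Proposition 7, $\lambda(y_j^-)\in C_6\,\lambda(y_j^+)$ for each of the $6N_j$ functionals. One root of unity $\varepsilon_j$ works for at least $N_j$ of them. Those functionals are linearly independent, so $y_j^-=\varepsilon_jy_j^+$.

Thus $\mathcal I_0$ is contained in the union, over all colourings $\varepsilon$, of the subspaces
$$\mathcal T_\varepsilon=\{v\in\mathcal L/\Phi\mathcal L:\ \pi w_\nu^-=\varepsilon_{j(\nu)}\,\pi w_\nu^+\text{ for all }\nu\}.$$
A vector space over the infinite field $k$ is not a finite union of proper subspaces. Hence $\mathcal I_0\subset\mathcal T_\varepsilon$ for a single colouring $\varepsilon$.

**Step 2: isotropic subspaces of $\mathcal T_\varepsilon$.** By (14), the subspace
$$\mathcal N=\{v: x=0,\ w_\nu^-=\varepsilon_{j(\nu)}w_\nu^+\text{ for all }\nu\}\subset\mathcal T_\varepsilon$$
is isotropic. It has dimension $8P$.

Suppose that $v\in\mathcal T_\varepsilon$ is orthogonal to $\mathcal N$. Fix $\nu$ and put $e=\varepsilon_{j(\nu)}$. Then (14) gives
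$$\beta_Q(w_\nu^+-\bar ew_\nu^-,\,w)+\big(\ell_\nu^+(x)-\bar e\,\ell_\nu^-(x)\big)\overline{\kappa(w)}=0\qquad\text{for all }w\in\mathcal M/\Phi\mathcal M .$$
The element $w_\nu^+-\bar ew_\nu^-$ lies in $\ker\pi$. Taking $w=w_0$ and using Lemma 3(2), we get $\ell_\nu^-(x)=e\,\ell_\nu^+(x)$. Unimodularity then gives $w_\nu^-=ew_\nu^+$.

For the spare pairs, the equations on $x$ say that $x$ has no flow along the extra bands, so $x\in H_1(G_0;k)$. For the other pairs, they say that $x\in X_\varepsilon$. Hence $(\mathcal N^\perp\cap\mathcal T_\varepsilon)/\mathcal N$ embeds isometrically in $(X_\varepsilon,\beta_\omega)$ after extending scalars to $\mathbb C$.

By Proposition 5, an isotropic subspace of $\mathcal T_\varepsilon$ containing $\mathcal N$ has dimension at most $8P+8d+4$. By Witt's theorem, applied modulo the radical, all maximal isotropic subspaces of $\mathcal T_\varepsilon$ have the same dimension. Therefore
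$$\dim\mathcal I_0\le8P+8d+4.$$

Combining this with (15) and (2), and using $h=6d$, we obtain
$$g\ \ge\ \Big(4h-1+\frac m2+8P\Big)-(8P+8d+4)=16d-5+\frac m2.\qquad∎$$

**Proof of Theorem 1.** Propositions 4 and 8 give $g_4^{\rm top}(K)-g_v(K)\ge d-5$. Proposition 4 and (1) give $g_v(K)\le15d+24d-1\le39d$. ∎
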